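\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}

\begin{center}
{\Large Commutant lifting for logmodular subalgebras of C*-algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract. }We prove that the commutant lifting theorem holds for every
logmodular subalgebra of a unital C*-algebra, and in particular for every
Dirichlet uniform algebra. Nothing is assumed about matrices over the algebra,
inner functions or absolute continuity of the representations. We also give a
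factorization condition which is equivalent to lifting, and an example of a
noncommutative Dirichlet algebra for which lifting fails.

\bigskip

\section{Introduction}

Many applications of dilation theory rest on the fact that a dilation carries
the commutant along with it. The model is the disc algebra in $C(\mathbf{T})$.
By the theorem of Sarason [25] and Sz.-Nagy and Foias [26], an operator which
commutes with a contraction lifts, without increase of norm, to an operator
which commutes with its minimal isometric dilation, and then extends to the
unitary dilation. The theorems of Nehari and of Nevanlinna and Pick are
consequences, and so is And\^{o}'s theorem on two commuting contractions [2].

Let now $B$ be a unital C*-algebra and $A$ a norm-closed subalgebra containing
the unit. One calls $A$ a \emph{Dirichlet} subalgebra if $A+A^{\ast}$ is dense
in $B$. It is \emph{logmodular} if every positive invertible element of $B$ is
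a norm limit of elements $a^{\ast}a$ with $a,a^{-1}\in A$ ([12], [7]). When
$B$ is commutative the first property implies the second, because
$|e^{a}|^{2}=e^{2\operatorname{Re}a}$. These are the classical settings to
which function theory on the disc extends, and the question is whether
commutant lifting extends to them as well. In the language of Hilbert modules
([9], [18], [8]), one asks whether module maps defined on \v{S}ilov modules can
be lifted through quotient maps with the same norm. To our knowledge this has
remained open even for Dirichlet uniform algebras. We show that the answer is
affirmative for all logmodular algebras, commutative or not, and negative for
noncommutative Dirichlet algebras.

In Section 2 we attach to a pair of vectors a number $p_{A}$ which measures the
operators to be lifted, and a number $p_{B}$ which measures the commutant of
$B$. In Section 3 we show that these numbers coincide if $A$ is logmodular.
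Section 4 introduces the lifting condition (CL), gives its equivalent forms
(Proposition 7) and contains the main result, Theorem 8. A distance formula
and an And\^{o} type dilation theorem follow from it. In Section 5 we list
algebras to which the theorem applies, among them the algebras of analytic
elements of all periodic C*-dynamical systems, and we give the counterexample.

The proof has some resemblance to the work of Peligrad and Zsid\'{o} [23] on
subalgebras containing the analytic elements of a flow. Their argument [[23],
Lemmas 2--4], which builds on [16], has two steps. First, by the Hahn-Banach
theorem and the standard form, a question about a subspace of a von Neumann
algebra is turned into a question about vector functionals and the invariant
subspaces generated by their vectors. Second, these subspaces are shown to be
automatically compatible with the ambient structure. We make a reduction similar to the first step for
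the commutant of $B$, keeping track of norms. In our setting no flow is
available, and we use the device of Kempf and Ness [14] of minimizing
the length along an orbit. A pair of vectors of almost minimal length in its
$GL_{n}(A)$-orbit automatically defines two functionals which are close in norm
on the whole of $M_{n}(B)$ (Lemma 5). This lemma is the new point of the paper.

Commutant lifting is known for the $\sigma$-weakly continuous representations
of nest algebras [21], for tensor algebras of C*-correspondences [19] and for
positive cones of ordered abelian groups [6]. The proofs make use of a nest, of
a grading or of the ordered group. Lifting theorems for scalar weights on
uniform algebras were obtained in [20]. If one can factor positive matrices of
every size over $A$, then Sarason's duality argument [25] applies. The
difficulty is that logmodularity is a condition on $1\times1$ matrices only; see
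[10] and [22] for the same difficulty in the dilation theory of these algebras.
Lemma 5 overcomes it without showing that $M_{n}(A)$ is logmodular, and we do
not claim the latter. A different line of work on algebras with factorization
concerns their invariant subspace lattices and their reflexivity, see [13].

\section{Notations and preliminary results: Invariant subspaces and vector
functionals}

Throughout, $B$ is a unital C*-algebra and $A\subset B$ is a norm-closed
subalgebra with $1\in A$. Representations of $B$ are unital
$\ast$-representations, and inner products are linear in the first variable.
If $\pi$ is a representation on $H$, we write $b\xi$ for $\pi(b)\xi$, and we let
$m\times n$ matrices over $B$ act from $H^{n}$ to $H^{m}$. An operator $X$
between subspaces of $H$ acts on $n$-tuples coordinatewise, so that
$\langle Xk,l\rangle=\sum_{i}\langle Xk_{i},l_{i}\rangle$. The orthogonal
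projection onto a closed subspace $L$ is $P_{L}$. We denote by $GL_{n}(A)$ the
group of invertible elements of the algebra $M_{n}(A)$, and we put
$S^{-\ast}=(S^{-1})^{\ast}$.

Let $K,L\subset H$ be closed subspaces with $AK\subset K$ and
$A^{\ast}L\subset L$. A bounded operator $X:K\rightarrow L$ will be called a
\emph{Hankel operator} if
\[
\langle Xa\xi,\eta\rangle=\langle X\xi,a^{\ast}\eta\rangle,\qquad a\in
A,\ \xi\in K,\ \eta\in L.
\]
For instance, $P_{L}Y|_{K}$ is a Hankel operator for every $Y\in\pi(B)^{\prime}$.

For $k,l\in H^{n}$ we denote by $\omega_{k,l}$ the normal functional
$Y\mapsto\langle Yk,l\rangle$ on the von Neumann algebra $\pi(B)^{\prime}$, and
by $\varphi_{k}$ the positive functional $x\mapsto\langle xk,k\rangle$ on
$M_{n}(B)$. Finally, let
\[
p_{A}(k,l)=\inf\left\{  \Vert Sk\Vert\,\Vert R^{\ast}l\Vert\ \big|\ m\geq
1,\ S\in M_{m,n}(A),\ R\in M_{n,m}(A),\ RS=1\right\}  .
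\]
The number $p_{B}(k,l)$ is defined in the same way, with $B$ in place of $A$.

\begin{remark}
Let $k,l\in H^{n}$. Then:\newline
i) $p_{B}(k,l)\leq p_{A}(k,l)$;\newline
ii) $2p_{A}(k,l)$ is the infimum of $\Vert Sk\Vert^{2}+\Vert R^{\ast}l\Vert^{2}$
over the same pairs $(S,R)$;\newline
iii) if $X:K\rightarrow L$ is a Hankel operator, $k\in K^{n}$ and $l\in L^{n}$,
then $|\langle Xk,l\rangle|\leq\Vert X\Vert\,p_{A}(k,l)$.
\end{remark}

\begin{proof}
i) is clear. For ii), replace $(S,R)$ by $(\lambda S,\lambda^{-1}R)$ and take
the infimum over $\lambda>0$. For iii), note that $RS=1$ gives
$\langle Xk,l\rangle=\langle XRSk,l\rangle=\langle XSk,R^{\ast}l\rangle$.
\end{proof}

The estimate in iii) is attained on the subspaces generated by $k$ and $l$.

\begin{lemma}
Let $k,l\in H^{n}$, let $K$ be the closure of $\sum_{i}Ak_{i}$ and $L$ the
closure of $\sum_{i}A^{\ast}l_{i}$. There is a Hankel operator
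$X:K\rightarrow L$ with $\Vert X\Vert\leq1$ and $\langle Xk,l\rangle=p_{A}(k,l)$.
\end{lemma}

\begin{proof}
For $c\in M_{n}(A)$ let $p(c)$ be the infimum of $\Vert Sk\Vert\,\Vert R^{\ast}l\Vert$
over all factorizations $c=RS$ into rectangular matrices over $A$. As in Remark
1 ii), $2p(c)$ is the infimum of $\Vert Sk\Vert^{2}+\Vert R^{\ast}l\Vert^{2}$.
Since
\[
RS+R^{\prime}S^{\prime}=\left[
\begin{array}{cc}
R & R^{\prime}
\end{array}
\right]  \left[
\begin{array}{c}
S\\
S^{\prime}
\end{array}
\right]  ,
\]
$p$ is subadditive, hence a seminorm. By the Hahn-Banach theorem there is a
linear functional $\Lambda$ on $M_{n}(A)$ with $|\Lambda|\leq p$ and
$\Lambda(1)=p(1)=p_{A}(k,l)$.

If $s\in M_{1,n}(A)$ is a row and $r\in M_{n,1}(A)$ is a column, then
$|\Lambda(rs)|\leq\Vert sk\Vert\,\Vert r^{\ast}l\Vert$. The vectors $sk$ are
dense in $K$ and the vectors $r^{\ast}l$ are dense in $L$. Therefore
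\[
\langle Xsk,r^{\ast}l\rangle=\Lambda(rs)
\]
defines a contraction $X:K\rightarrow L$. For $a\in A$, both
$\langle Xask,r^{\ast}l\rangle$ and $\langle Xsk,a^{\ast}r^{\ast}l\rangle$ equal
$\Lambda(ras)$, so $X$ is a Hankel operator. Taking for $s$ and $r$ the $i$-th
row and the $i$-th column of the identity matrix and adding over $i$, we get
$\langle Xk,l\rangle=\Lambda(1)$.
\end{proof}

For $A=B$ one recovers Alberti's formulas for the transition probability [1].
We include the argument.

\begin{lemma}
For all $k,l\in H^{n}$,
\[
\Vert\omega_{k,l}\Vert=p_{B}(k,l)=\frac{1}{2}\inf_{t}\left(  \varphi
_{k}(t)+\varphi_{l}(t^{-1})\right)  ,
\]
where $t$ runs over the positive invertible elements of $M_{n}(B)$.
\end{lemma}

\begin{proof}
Every $Y\in\pi(B)^{\prime}$ is a Hankel operator from $H$ to $H$ with respect
to $B$, so $\Vert\omega_{k,l}\Vert\leq p_{B}(k,l)$ by Remark 1 iii). Apply now
Lemma 2 with $A=B$. The subspaces $K$ and $L$ reduce $\pi$, so the operator
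$X$, extended by $0$ on $K^{\perp}$, belongs to $\pi(B)^{\prime}$. This proves
the first equality.

The choice $S=t^{1/2}$, $R=t^{-1/2}$ shows that
$2p_{B}(k,l)\leq\varphi_{k}(t)+\varphi_{l}(t^{-1})$. Conversely, let $RS=1$.
Then $t=S^{\ast}S$ is invertible, because $1\leq\Vert R\Vert^{2}t$. As
$St^{-1}S^{\ast}$ is a projection, we have
$RR^{\ast}\geq RSt^{-1}S^{\ast}R^{\ast}=t^{-1}$. Hence
$\Vert Sk\Vert^{2}+\Vert R^{\ast}l\Vert^{2}\geq\varphi_{k}(t)+\varphi_{l}(t^{-1})$,
and Remark 1 ii) finishes the proof.
\end{proof}

We will use the following property of the standard form [[11], Lemma 2.10].
If $M$ is a von Neumann algebra in standard form, then every normal positive
functional $\varphi$ on $M$ is the vector functional of a unique vector
$\xi_{\varphi}$ in the natural cone, and
$\Vert\xi_{\varphi}-\xi_{\psi}\Vert^{2}\leq\Vert\varphi-\psi\Vert$.

\begin{lemma}
For all $k,l\in H^{n}$,
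\[
2\Vert\omega_{k,l}\Vert\geq\Vert k\Vert^{2}+\Vert l\Vert^{2}-\Vert\varphi
_{k}-\varphi_{l}\Vert.
\]
\end{lemma}

\begin{proof}
Put $M_{n}(B)^{\ast\ast}$ in standard form, and let $\xi,\eta$ be the vectors
of the natural cone which represent $\varphi_{k},\varphi_{l}$. For every
positive invertible $t\in M_{n}(B)$,
\begin{align*}
\varphi_{k}(t)+\varphi_{l}(t^{-1})  &  =\Vert t^{1/2}\xi\Vert^{2}+\Vert
t^{-1/2}\eta\Vert^{2}\geq2\operatorname{Re}\langle\xi,\eta\rangle\\
&  =\Vert k\Vert^{2}+\Vert l\Vert^{2}-\Vert\xi-\eta\Vert^{2}.
\end{align*}
The inequality quoted above and Lemma 3 give the result.
\end{proof}

\section{Logmodular subalgebras: Orbits of $GL_{n}(A)$}

In this section $A$ is logmodular in $B$. The group $GL_{n}(A)$ acts on pairs
$k,l\in H^{n}$ by $(k,l)\mapsto(Sk,S^{-\ast}l)$. Since the operators of
$\pi(B)^{\prime}$ commute with $S$, this action does not change the functional
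$\omega_{k,l}$. We show that an almost shortest pair in an orbit almost
realizes the norm of this functional.

\begin{lemma}
Let $k,l\in H^{n}$ and $0<\delta\leq1/4$. Suppose that
\begin{equation}
\Vert Sk\Vert^{2}+\Vert S^{-\ast}l\Vert^{2}\geq\Vert k\Vert^{2}+\Vert
l\Vert^{2}-\delta,\qquad S\in GL_{n}(A). \label{min}
\end{equation}
Then $\Vert\varphi_{k}-\varphi_{l}\Vert\leq2n^{2}(1+2\Vert l\Vert^{2})\sqrt{\delta}$.
\end{lemma}

\begin{proof}
For a unit vector $u\in\mathbf{C}^{n}$ put $k_{u}=\sum_{i}u_{i}k_{i}$ and
$l_{u}=\sum_{i}u_{i}l_{i}$. Let $e=[\overline{u_{i}}u_{j}]$, a rank one
projection in $M_{n}(\mathbf{C})$. If $a,a^{-1}\in A$, then $S=ae+(1-e)$
belongs to $GL_{n}(A)$ and $S^{-\ast}=a^{-\ast}e+(1-e)$. Moreover,
\[
\Vert Sk\Vert^{2}=\Vert k\Vert^{2}-\Vert k_{u}\Vert^{2}+\Vert ak_{u}\Vert
^{2},\qquad\Vert S^{-\ast}l\Vert^{2}=\Vert l\Vert^{2}-\Vert l_{u}\Vert
^{2}+\Vert a^{-\ast}l_{u}\Vert^{2}.
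\]
Thus (\ref{min}) yields, for $t=a^{\ast}a$,
\begin{equation}
\langle(t-1)k_{u},k_{u}\rangle+\langle(t^{-1}-1)l_{u},l_{u}\rangle\geq-\delta.
\label{scalar}
\end{equation}
This inequality involves $a$ only through $t$, and it is continuous in $t$.
Since $A$ is logmodular, it holds for every positive invertible $t\in B$.

Let $h=h^{\ast}\in B$ with $\Vert h\Vert\leq1$, and take $t=1+\sqrt{\delta}\,h$.
As $(1+x)^{-1}\leq1-x+2x^{2}$ for $|x|\leq1/2$, we have
$t^{-1}-1\leq-\sqrt{\delta}\,h+2\delta$. Since $\Vert l_{u}\Vert\leq\Vert l\Vert$,
it follows from (\ref{scalar}) that
\[
\langle hk_{u},k_{u}\rangle-\langle hl_{u},l_{u}\rangle\geq-\gamma
,\qquad\text{where }\gamma=(1+2\Vert l\Vert^{2})\sqrt{\delta}.
\]
The same is true for $-h$, and $u$ is an arbitrary unit vector. Hence the
hermitian $n\times n$ matrix with entries
$\langle hk_{j},k_{i}\rangle-\langle hl_{j},l_{i}\rangle$ has norm at most
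$\gamma$, and so each entry has modulus at most $\gamma$. Splitting $b\in B$
into its real and imaginary parts, we obtain
\[
|\langle bk_{j},k_{i}\rangle-\langle bl_{j},l_{i}\rangle|\leq2\gamma\Vert
b\Vert,\qquad1\leq i,j\leq n.
\]
Adding over the $n^{2}$ entries of an element of $M_{n}(B)$ gives
$\Vert\varphi_{k}-\varphi_{l}\Vert\leq2n^{2}\gamma$.
\end{proof}

The constant in Lemma 5 grows with $n$. This does no harm, since $n$ is fixed
along an orbit while $\delta$ is at our disposal.

\begin{proposition}
If $A$ is logmodular in $B$, then for every representation of $B$ on $H$ and all
$k,l\in H^{n}$,
\[
\inf_{S\in GL_{n}(A)}\left(  \Vert Sk\Vert^{2}+\Vert S^{-\ast}l\Vert
^{2}\right)  =2p_{A}(k,l)=2p_{B}(k,l).
\]
\end{proposition}

\begin{proof}
Denote the infimum by $\mu$. By Remark 1, $\mu\geq2p_{A}(k,l)\geq2p_{B}(k,l)$.
Let $0<\delta\leq1/4$, and choose $S_{0}\in GL_{n}(A)$ such that the vectors
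$k^{\prime}=S_{0}k$ and $l^{\prime}=S_{0}^{-\ast}l$ satisfy
\[
\mu\leq\Vert k^{\prime}\Vert^{2}+\Vert l^{\prime}\Vert^{2}<\mu+\delta.
\]
The pair $(k^{\prime},l^{\prime})$ has the same orbit as $(k,l)$, so it
satisfies (\ref{min}). Also $\Vert l^{\prime}\Vert^{2}\leq\mu+1$. By Lemmas 3, 4
and 5,
\[
2p_{B}(k,l)=2\Vert\omega_{k,l}\Vert=2\Vert\omega_{k^{\prime},l^{\prime}}
\Vert\geq\mu-2n^{2}(2\mu+3)\sqrt{\delta}.
\]
Letting $\delta\rightarrow0$, we get $2p_{B}(k,l)\geq\mu$.
\end{proof}

\section{The commutant lifting theorem}

Consider the following property of an inclusion $A\subset B$:

\bigskip

(CL) For every representation $\pi$ of $B$ and every Hankel operator
$X:K\rightarrow L$ in this representation, there is $Y\in\pi(B)^{\prime}$ such
that $P_{L}Y|_{K}=X$ and $\Vert Y\Vert=\Vert X\Vert$.

\bigskip

For the disc algebra, (CL) contains the operator-valued Nehari theorem. We first
describe it in terms of the algebra alone. Condition iii) below says that every
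$M_{n}(A)$ satisfies a factorization condition of the kind called logrigged in [7].

\begin{proposition}
For any unital subalgebra $A\subset B$ the following are equivalent:\newline
i) Condition (CL) holds.\newline
ii) $p_{A}(k,l)=p_{B}(k,l)$ for every representation of $B$ on $H$, every $n$
and all $k,l\in H^{n}$.\newline
iii) For every $n$, every positive invertible $t\in M_{n}(B)$ and every
$\varepsilon>0$, there are $m\geq1$, $S\in M_{m,n}(A)$ and $R\in M_{n,m}(A)$ with
\[
RS=1,\qquad S^{\ast}S\leq t+\varepsilon,\qquad RR^{\ast}\leq t^{-1}+\varepsilon.
\]
\end{proposition}

\begin{proof}
i) $\Rightarrow$ ii) Let $X$ be the Hankel operator of Lemma 2 and let $Y$ be
given by (CL). Then
$p_{A}(k,l)=\langle Yk,l\rangle\leq\Vert\omega_{k,l}\Vert=p_{B}(k,l)$. The
opposite inequality is Remark 1 i).

ii) $\Rightarrow$ i) Let $X:K\rightarrow L$ be a Hankel operator. The functionals
$\omega_{k,l}$ with $n\geq1$, $k\in K^{n}$, $l\in L^{n}$ form a linear subspace
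$V$ of the predual of $\pi(B)^{\prime}$, addition corresponding to
concatenation of tuples. By Remark 1 iii), the hypothesis and Lemma 3,
\[
|\langle Xk,l\rangle|\leq\Vert X\Vert\,\Vert\omega_{k,l}\Vert.
\]
Applied to the concatenation of $(k,l)$ and $(-k^{\prime},l^{\prime})$, this
shows that $\langle Xk,l\rangle$ depends only on $\omega_{k,l}$. So
$\omega_{k,l}\mapsto\langle Xk,l\rangle$ is a linear functional on $V$ of norm
at most $\Vert X\Vert$. By the Hahn-Banach theorem it is given by some
$Y\in\pi(B)^{\prime}$ with $\Vert Y\Vert\leq\Vert X\Vert$. The case $n=1$ says
that $P_{L}Y|_{K}=X$, and this forces $\Vert Y\Vert=\Vert X\Vert$.

ii) $\Rightarrow$ iii) Let $\mathcal{C}$ be the set of all pairs
$(S^{\ast}S,RR^{\ast})$, where $S,R$ are rectangular matrices over $A$ and
$RS=1\in M_{n}(A)$. It is convex: for $0<\lambda<1$, stack
$\sqrt{\lambda}S$ and $\sqrt{1-\lambda}S^{\prime}$ in a column, and put
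$\sqrt{\lambda}R$ and $\sqrt{1-\lambda}R^{\prime}$ in a row. Let $\mathcal{O}$
be the open convex set of the pairs $(x,y)$ of self-adjoint elements of
$M_{n}(B)$ for which $t+\varepsilon-x$ and $t^{-1}+\varepsilon-y$ are positive
and invertible. It is enough to show that $\mathcal{C}$ meets $\mathcal{O}$.

Suppose it does not. Then there are hermitian functionals $\varphi,\psi$ on
$M_{n}(B)$, not both zero, such that
\[
\varphi(x)+\psi(y)\leq\varphi(S^{\ast}S)+\psi(RR^{\ast})
\]
for all $(x,y)\in\mathcal{O}$ and $(S^{\ast}S,RR^{\ast})\in\mathcal{C}$. As
$\mathcal{O}$ is stable under subtraction of positive elements, $\varphi$ and
$\psi$ are positive. Every representation of $M_{n}(B)$ comes from one of $B$,
so the sum of the two GNS representations gives $\varphi=\varphi_{k}$ and
$\psi=\varphi_{l}$ with $k,l\in H^{n}$. By Remark 1 ii), the hypothesis and
Lemma 3,
\[
\varphi(t+\varepsilon)+\psi(t^{-1}+\varepsilon)\leq2p_{A}(k,l)=2p_{B}
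(k,l)\leq\varphi(t)+\psi(t^{-1}).
\]
Hence $\varphi(1)=\psi(1)=0$, a contradiction.

iii) $\Rightarrow$ ii) By iii) and Remark 1 ii),
$2p_{A}(k,l)\leq\varphi_{k}(t+\varepsilon)+\varphi_{l}(t^{-1}+\varepsilon)$ for
all $t$ and $\varepsilon$. Now use Lemma 3 and Remark 1 i).
\end{proof}

Let $\rho$ be a unital homomorphism of $A$ into the bounded operators on a
Hilbert space $E$. A \emph{dilation} of $\rho$ is a representation $\pi$ of $B$
on a space $H\supset E$ such that $\rho(a)=P_{E}\pi(a)|_{E}$ for $a\in A$. By
Arveson's theorem [5], a dilation exists if and only if $\rho$ is completely
contractive. For a Dirichlet uniform algebra it is enough that $\rho$ be
contractive, see [9].

Given a dilation, let $K$ be the closed linear span of $AE$ and let
$K^{0}=K\ominus E$. As Sarason observed [24], $K^{0}$ is invariant under $A$.
Indeed, it is spanned by the vectors $b\xi-\rho(b)\xi$ with $b\in A$,
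$\xi\in E$, and $P_{E}a(b\xi-\rho(b)\xi)=0$ for $a\in A$. In the case of the
disc algebra, $K$ is the space of the minimal isometric dilation.

Our main result is the following.

\begin{theorem}
Let $A$ be a logmodular subalgebra of a unital C*-algebra $B$. Then:\newline
i) The equivalent conditions of Proposition 7 hold.\newline
ii) For $j=1,2$, let $\rho_{j}$ be a completely contractive unital homomorphism
of $A$ acting on $E_{j}$, let $\pi_{j}$ be any dilation of $\rho_{j}$ on
$H_{j}$, and let $K_{j}^{0}\subset K_{j}\subset H_{j}$ be the subspaces defined
above. If $X:E_{1}\rightarrow E_{2}$ is bounded and
$X\rho_{1}(a)=\rho_{2}(a)X$ for all $a\in A$, then there is
$Y:H_{1}\rightarrow H_{2}$ such that
\[
Y\pi_{1}(b)=\pi_{2}(b)Y\quad(b\in B),\qquad YK_{1}\subset K_{2},\qquad
YK_{1}^{0}\subset K_{2}^{0},
\]
\[
P_{E_{2}}Y|_{E_{1}}=X,\qquad\Vert Y\Vert=\Vert X\Vert.
\]
\end{theorem}

\begin{proof}
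i) By Proposition 6, condition ii) of Proposition 7 is satisfied.

ii) We work in the representation $\pi_{1}\oplus\pi_{2}$. The subspace
$L=H_{2}\ominus K_{2}^{0}$ is invariant under $A^{\ast}$ and contains $E_{2}$.
Define $X^{\prime}:K_{1}\rightarrow L$ by $X^{\prime}\xi=XP_{E_{1}}\xi$. Let
$a\in A$, $\xi\in K_{1}$ and $\eta\in L$. Since $K_{1}^{0}$ is invariant,
$P_{E_{1}}a\xi=\rho_{1}(a)P_{E_{1}}\xi$, and therefore
$X^{\prime}a\xi=\rho_{2}(a)X^{\prime}\xi$. The latter vector differs from
$aX^{\prime}\xi$ by an element of $K_{2}^{0}$, which is orthogonal to $\eta$.
Thus
\[
\langle X^{\prime}a\xi,\eta\rangle=\langle aX^{\prime}\xi,\eta\rangle=\langle
X^{\prime}\xi,a^{\ast}\eta\rangle,
\]
so $X^{\prime}$ is a Hankel operator, of norm $\Vert X\Vert$.

By (CL) there is $Y^{\prime}$ in the commutant of $\pi_{1}\oplus\pi_{2}$ with
$P_{L}Y^{\prime}|_{K_{1}}=X^{\prime}$ and $\Vert Y^{\prime}\Vert=\Vert X\Vert$.
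Its corner $Y=P_{H_{2}}Y^{\prime}|_{H_{1}}$ intertwines $\pi_{1}$ and $\pi_{2}$,
satisfies $\Vert Y\Vert\leq\Vert X\Vert$, and
\[
Y\xi-XP_{E_{1}}\xi\in K_{2}^{0},\qquad\xi\in K_{1}.
\]
This relation gives the two inclusions and $P_{E_{2}}Y|_{E_{1}}=X$, hence also
$\Vert Y\Vert=\Vert X\Vert$.
\end{proof}

The first consequence is a quantitative form, for the commutant, of the test on
invariant subspaces used in [[23], Lemma 2].

\begin{corollary}
Let $A$ be logmodular in $B$, let $\pi$ be a representation of $B$ and let
$K_{1},K_{2}$ be closed subspaces invariant under $\pi(A)$. Then, for every
$Z\in\pi(B)^{\prime}$,
\[
\min\left\{  \Vert Z-W\Vert\ \big|\ W\in\pi(B)^{\prime},\ WK_{1}\subset
K_{2}\right\}  =\Vert(1-P_{K_{2}})ZP_{K_{1}}\Vert.
\]
\end{corollary}

\begin{proof}
The inequality $\geq$ is clear. Apply (CL) to the Hankel operator
$(1-P_{K_{2}})Z|_{K_{1}}:K_{1}\rightarrow K_{2}^{\perp}$ and take $W=Z-Y$.
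\end{proof}

The second one replaces one of the two contractions in And\^{o}'s theorem by an
arbitrary logmodular algebra.

\begin{corollary}
Let $A$ be logmodular in $B$, let $\rho$ be a completely contractive unital
homomorphism of $A$ acting on $E$, and let $X$ be a contraction which commutes
with $\rho(A)$. There are a representation $\sigma$ of $B$ on a space containing
$E$ and a unitary $U\in\sigma(B)^{\prime}$ such that
\[
\rho(a)X^{j}=P_{E}\,\sigma(a)U^{j}|_{E},\qquad a\in A,\ j\geq0.
\]
In particular,
$\Vert\sum_{j=0}^{N}\rho(a_{j})X^{j}\Vert\leq\max_{|z|=1}\Vert\sum_{j=0}^{N}z^{j}a_{j}\Vert$
for all $a_{0},\dots,a_{N}\in A$.
\end{corollary}

\begin{proof}
Let $\pi$ be a dilation of $\rho$ on $H$, and let $Y\in\pi(B)^{\prime}$ be given
by Theorem 8 ii). Compression to $E$ is multiplicative on the operators which
leave $K$ and $K^{0}$ invariant, so $\rho(a)X^{j}=P_{E}\pi(a)Y^{j}|_{E}$. Let $U$
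be the Sch\"{a}ffer unitary dilation of $Y$ on $\ell^{2}(\mathbf{Z},H)$. Its
matrix entries belong to the unital C*-algebra generated by $Y$, so $U$ commutes
with $\sigma=1\otimes\pi$. This proves the first statement. The second follows
because $\sigma$ and $U$ define a representation of $C(\mathbf{T},B)$.
\end{proof}

\section{Analytic subalgebras and Dirichlet subalgebras}

\begin{example}
Theorem 8 applies to all the completely contractive unital representations of
the following algebras:\newline
i) Dirichlet uniform algebras, for instance the algebra of analytic functions of
a strictly ergodic flow on a compact space [17];\newline
ii) finite maximal subdiagonal algebras, which are logmodular by [4];\newline
iii) nest algebras on a separable Hilbert space, which are logmodular by
[15];\newline
iv) every norm-closed subalgebra of $B$ which contains a logmodular subalgebra
of $B$.
\end{example}

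In i) no absolute continuity with respect to a representing measure is required,
and in ii) and iii) the representations need not be $\sigma$-weakly continuous.
The algebras studied in [23] are covered too, whether or not they are maximal.
The proof is the usual Wiener-Hopf argument.

\begin{proposition}
Let $(B,\mathbf{T},\alpha)$ be a C*-dynamical system with $B$ unital. Then
$A=B^{\alpha}([0,\infty))$ is logmodular in $B$. Hence $A$ and all the
norm-closed subalgebras which contain it satisfy (CL).
\end{proposition}

\begin{proof}
Write $x_{n}$ for the Fourier coefficients of $x\in B$, so that $A$ consists of
the elements with $x_{n}=0$ for $n<0$. Let $\Phi(x)=x_{0}$ be the conditional
expectation onto the fixed point algebra $A\cap A^{\ast}$. If $x$ has finitely
many nonzero coefficients, put $Px=\sum_{n\geq0}x_{n}$ and
\[
\Vert x\Vert_{2}=\Vert\Phi(x^{\ast}x)\Vert^{1/2}=\Big\Vert\sum_{n}x_{n}^{\ast
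}x_{n}\Big\Vert^{1/2}.
\]
Then $\Vert Px\Vert_{2}\leq\Vert x\Vert_{2}$ and $\Vert x_{n}\Vert\leq\Vert x\Vert_{2}$.

Using Fej\'{e}r means and a scalar multiple, it suffices to factor an element
$t=1-h$ with $0\leq h\leq q<1$ and $h_{n}=0$ for $|n|>d$. Define $x^{(0)}=1$ and
$x^{(j+1)}=P(hx^{(j)})$. Then $\Vert x^{(j)}\Vert_{2}\leq q^{j}$ and the spectrum
of $x^{(j)}$ lies in $[0,jd]$, so $\Vert x^{(j)}\Vert\leq(jd+1)q^{j}$. Therefore
\[
x(s)=\sum_{j\geq0}s^{j}x^{(j)},\qquad0\leq s\leq1,
\]
is a norm continuous path in $A$. Put $t(s)=1-sh$. By the recursion, the
coefficients of $t(s)x(s)$ vanish for $n>0$, and the one of order $0$ equals $1$.
So $t(s)x(s)\in A^{\ast}$, and the self-adjoint element
$e(s)=x(s)^{\ast}t(s)x(s)$ lies in $A\cap A^{\ast}$. Since $0\leq t(s)\leq1$, the
Schwarz inequality gives
\[
e(s)=\Phi(e(s))\geq\Phi\big(x(s)^{\ast}t(s)^{2}x(s)\big)\geq\Phi
\big(t(s)x(s)\big)^{\ast}\,\Phi\big(t(s)x(s)\big)=1.
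\]
Thus $t(s)^{1/2}x(s)e(s)^{-1/2}$ is a continuous path of isometries starting at
$1$, and so it consists of unitaries. It follows that $y=x(1)e(1)^{-1/2}\in A$ is
invertible in $B$, with $y^{\ast}ty=1$. Its inverse is
$a=y^{\ast}t=e(1)^{-1/2}(tx(1))^{\ast}$, which belongs to $A$, and $t=a^{\ast}a$.
\end{proof}

Finally, we show that logmodularity cannot be replaced by the Dirichlet property
when $B$ is not commutative. The density computation below is of the same kind
as the one made in [3] for the algebra of operators which leave two subspaces
invariant.

\begin{example}
Let $H=L^{2}([1,2])$ and let $D$ be the operator of multiplication by the
variable. Denote the compact operators by $\mathcal{K}(\cdot)$, and put
$B=\mathbf{C}1+(\mathcal{K}(H)\oplus\mathcal{K}(\mathbf{C}\oplus H))$ and
\[
A=\mathbf{C}1+\left\{  a\oplus\left[
\begin{array}{cc}
c & r\\
0 & DaD^{-1}
\end{array}
\right]  \ \Big|\ a\in\mathcal{K}(H),\ c\in\mathbf{C},\ r\in H^{\ast}\right\}  .
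\]
Then $A$ is a Dirichlet subalgebra of $B$. It has two completely contractive
representations and an intertwining operator between them which has no bounded
lifting to their minimal dilations, not even one that intertwines only the
actions of $A$. In particular, $A$ does not satisfy (CL) and is not logmodular.
\end{example}

\begin{proof}
Clearly $A$ is a closed subalgebra. Let $\varphi$ be a hermitian functional on
$B$ which vanishes on $A$. On the compact part of $B$ it is given by a
self-adjoint trace class operator $h_{1}\oplus h^{\prime}$. Testing against $c$
and $r$, we find that $h^{\prime}=0\oplus h_{2}$ with $h_{2}$ acting on $H$.
Testing against $a$, we find $h_{1}=-D^{-1}h_{2}D$. As $h_{1}$ and $h_{2}$ are
self-adjoint, $D^{-1}h_{2}D=Dh_{2}D^{-1}$, that is, $h_{2}$ commutes with
$D^{2}$. If $h_{2}\neq0$, one of its eigenspaces would be a nonzero finite
dimensional subspace invariant under $D^{2}$. This is impossible, since $D^{2}$
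has no eigenvalues. Hence $h_{1}=h_{2}=0$, and $\varphi(1)=0$ gives $\varphi=0$.
So $A+A^{\ast}$ is dense in $B$.

Let $\pi_{1}$ and $\pi_{2}$ be the representations of $B$ on the summands $H$ and
$\mathbf{C}\oplus H$. Let $\rho_{1}=\pi_{1}|_{A}$, and let $\rho_{2}$ be the
compression of $\pi_{2}|_{A}$ to $H$. Then $\pi_{j}$ is a dilation of $\rho_{j}$,
and it is minimal, because $K_{1}=H$ and $K_{2}=\mathbf{C}\oplus H$. The operator
$D$ satisfies $D\rho_{1}(x)=\rho_{2}(x)D$ for $x\in A$. Suppose that
$Y:H\rightarrow\mathbf{C}\oplus H$ satisfies $P_{H}Y=D$ and
$Y\pi_{1}(x)=\pi_{2}(x)Y$ for $x\in A$. Take for $x$ the element with $a=0$,
$c=0$ and an arbitrary $r$. Then $\pi_{1}(x)=0$, so $r(D\xi)=0$ for all
$\xi\in H$ and all $r\in H^{\ast}$, which is absurd. The last assertion follows
from Theorem 8, whose part ii) was deduced from (CL) alone.
\end{proof}

\bigskip

{\Large References}

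\bigskip

1. P. M. Alberti, A note on the transition probability over C*-algebras, Lett.
Math. Phys. 7 (1983), 25--32.

2. T. And\^{o}, On a pair of commutative contractions, Acta Sci. Math. (Szeged)
24 (1963), 88--90.

3. M. Anoussis, A. Katavolos and M. S. Lambrou, On the reflexive algebra with two
invariant subspaces, J. Operator Theory 30 (1993), 267--299.

4. W. B. Arveson, Analyticity in operator algebras, Amer. J. Math. 89 (1967),
578--642.

5. W. B. Arveson, Subalgebras of C*-algebras, Acta Math. 123 (1969), 141--224.

6. M. Bakonyi and D. Timotin, The intertwining lifting theorem for ordered
groups, J. Funct. Anal. 199 (2003), 411--426.

7. D. P. Blecher and L. E. Labuschagne, Logmodularity and isometries of operator
algebras, Trans. Amer. Math. Soc. 355 (2003), 1621--1646.

8. K. R. Davidson and E. G. Katsoulis, Dilation theory, commutant lifting and
semicrossed products, Doc. Math. 16 (2011), 781--868.

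9. R. G. Douglas and V. I. Paulsen, Hilbert modules over function algebras, Pitman
Research Notes in Mathematics 217, Longman, Harlow, 1989.

10. C. Foias and I. Suciu, On operator representation of logmodular algebras,
Bull. Acad. Polon. Sci. 16 (1968), 505--509.

11. U. Haagerup, The standard form of von Neumann algebras, Math. Scand. 37
(1975), 271--283.

12. K. Hoffman, Analytic functions and logmodular Banach algebras, Acta Math. 108
(1962), 271--317.

13. F. Jia and G. Ji, Partial factorization and reflexivity of operator algebras,
arXiv:2609.27479.

14. G. Kempf and L. Ness, The length of vectors in representation spaces,
Algebraic geometry (Copenhagen, 1978), 233--243, Lecture Notes in Math. 732,
Springer, Berlin, 1979.

15. D. R. Larson, Nest algebras and similarity transformations, Ann. of Math. 121
(1985), 409--427.

16. A. I. Loginov and V. S. Shulman, Hereditary and intermediate reflexivity of
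W*-algebras, Izv. Akad. Nauk SSSR Ser. Mat. 39 (1975), 1260--1273.

17. P. S. Muhly, Function algebras and flows, Acta Sci. Math. (Szeged) 35 (1973),
111--121.

18. P. S. Muhly and B. Solel, Hilbert modules over operator algebras, Mem. Amer.
Math. Soc. 117 (1995), no. 559.

19. P. S. Muhly and B. Solel, Tensor algebras over C*-correspondences:
representations, dilations, and C*-envelopes, J. Funct. Anal. 158 (1998),
389--457.

20. T. Nakazi and T. Yamamoto, A lifting theorem and uniform algebras, Trans.
Amer. Math. Soc. 305 (1988), 79--94.

21. V. I. Paulsen and S. C. Power, Lifting theorems for nest algebras, J. Operator
Theory 20 (1988), 311--327.

22. V. I. Paulsen and M. Raghupathi, Representations of logmodular algebras,
preprint, 2008.

23. C. Peligrad and L. Zsid\'{o}, Maximal subalgebras of C*-algebras associated
with periodic flows, J. Funct. Anal. 262 (2012), 3626--3637.

24. D. Sarason, On spectral sets having connected complement, Acta Sci. Math.
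(Szeged) 26 (1965), 289--299.

25. D. Sarason, Generalized interpolation in $H^{\infty}$, Trans. Amer. Math. Soc.
127 (1967), 179--203.

26. B. Sz.-Nagy and C. Foias, Dilatation des commutants d'op\'{e}rateurs, C. R.
Acad. Sci. Paris S\'{e}r. A-B 266 (1968), A493--A495.

\end{document}
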